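# Chaotic Diffusion in Delay Systems: Universal Enhancement Inside Arnold Tongues and Scaling at Their Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic modulation of a time lag can enhance chaotic diffusion by orders of magnitude, but a quantitative theory has been available only for laminar chaos and for constant delay. We extend it to the whole interior of the Arnold tongues, including generalized laminar chaos of every order. For the full nonlinear equation with arbitrarily weak noise, we prove that the diffusion rate tends at large cutoff frequency $\Theta$ to a positive limit. This limit depends on the delay only through one periodic orbit of the access map. The law holds for all times in the tongues with rotation number $1/q$, and for exponentially long times in the others. We also solve the random-force model of the system for arbitrary modulation. There, enhancement sets in at amplitudes of order $\Theta^{-2}$, and the tongue boundaries carry the new exponents $1/4$, $1/3$, and $1/2$.

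---

Deterministic diffusion is best understood for one-dimensional maps with translational symmetry [1], and it also occurs in delayed feedback loops [2]. Albers, Müller-Bender, Hille, and Radons [3] discovered that modulating the delay increases the diffusion constant $D$ enormously, and they related the effect to the Arnold tongues of the access map. For laminar chaos [4], they obtained $D=D_\mu/\rho$ by neglecting the low-pass filter of the loop. Here $D_\mu$ belongs to the feedback map, and $\rho$ is the rotation number. For constant delay, they obtained $D\sim\Theta^{-1}$ by replacing the chaotic force with noise. For generalized laminar chaos [5], they found numerically that $D$ saturates and left its theory open. Later work treated antipersistence at constant delay [6] and anomalous diffusion due to marginal fixed points [7]. To our knowledge, neither the saturation nor the transition between the two laws has been derived.

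In this Letter, we address both problems for

$$
\varepsilon\,dx=[-x(t)+f(x(R(t)))]\,dt+\sigma\sqrt\varepsilon\,dW,\qquad \varepsilon=1/\Theta. \tag{1}
$$

The nonlinearity $f(x)=x+g(x)$ has Lipschitz constant $L$, and $g$ is odd and 1-periodic with $|g|\le\mu$. An example is the climbing sine, $g=\mu\sin2\pi x$. The delay $\tau$ in $R(t)=t-\tau(t)$ is smooth, positive, and 1-periodic, with $R'>0$. The main example is

$$
\tau(t)=\tau_0+\frac{A}{2\pi}\sin2\pi t,\qquad 0\le A<1. \tag{2}
$$

The Wiener process $W$ adds fluctuations of variance $\sigma^2/2$ at the filter output. As in [3], $D=\lim_{t\to\infty}\langle[x(t)-x(0)]^2\rangle/t$. Positive constants $c,C$ are independent of $\Theta$, which is taken large.

Inside a tongue, $\rho=p/q$ in lowest terms. We take "inside" to mean that $R$ mod 1 has one attracting and one repelling periodic orbit, both hyperbolic. Let $a_k=R(a_{k+1})$ be an attracting orbit on the time axis. Its slopes $r_k=R'(a_k)$ have period $q$, and $r_1\cdots r_q=e^{q\lambda_R}<1$. For Eq. (2) and $q=1$,

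$$
r=1-\sqrt{A^2-4\pi^2(\tau_0-p)^2}. \tag{3}
$$

The role that the map $f$ plays in laminar chaos is taken over, throughout the tongue, by a recursion for profiles on $s\ge0$:

$$
u_k(s)=\int_s^\infty e^{s-v}\big[f(u_{k-1}(r_kv))\,dv+\sigma\,dB_k(v)\big]. \tag{4}
$$

The $B_k$ are independent Wiener processes. Our main result holds for every such $f$ and every $\sigma>0$, with no condition on the Lyapunov exponent of $f$. Initial functions are continuous on $[a_{-1},a_0]$ and bounded independently of $\Theta$.

**(i)** *The limit $D_*=\lim_n\langle u_n(0)^2\rangle/n$ exists, is positive, and depends continuously on the slopes.*

**(ii)** *Inside every tongue there are numbers $D_\Theta\to D_*$ such that the solutions of Eq. (1) obey*

$$
\Big|\big\langle[x(a_n)-x(a_0)]^2\big\rangle^{1/2}-\sqrt{D_\Theta n}\Big|\le C\qquad\text{for all }n\le e^{c\Theta}. \tag{5}
$$

**(iii)** *If $p=1$, the limit $D$ exists, $x(t)/\sqrt t$ is asymptotically Gaussian, and*

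$$
\lim_{\Theta\to\infty}D=D_*/\rho. \tag{6}
$$

Statement (iii) covers the primary tongue, where the largest enhancement was seen in [3]. There the limit is constant along the hyperbolas $r=\text{const}$ of Eq. (3), and it is the same for all waveforms with the same $r$. For $r\to0$, it becomes the diffusion constant of the map $f$ with additive noise of variance $\sigma^2/2$.

Our second set of results concerns the random-force model. It replaces $g(x(t))$ by $\mu\xi(t)$, where $\xi$ is centered and $\langle\xi(t)\xi(t')\rangle=\frac12e^{-\Theta|t-t'|}$, and it sets $\sigma=0$. The replacement is the approximation made in [3] for constant delay. We make no further approximation. For every modulation and every $\Theta$,

$$
D=\frac{\mu^2}{\Theta}\int_0^1w^2\,dt,\qquad \varepsilon w(t)+\int_t^{R^{-1}(t)}w(s)\,ds=1, \tag{7}
$$

with $w$ periodic. For $\tau\equiv1$, this gives the value $\mu^2\Theta/(1+\Theta)^2$ of [3]. For Eq. (2), an integer tongue $\rho=p$, fixed $A>0$, and $\Theta\to\infty$,

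$$
\frac{p^2D}{\mu^2}\simeq
\begin{cases}
\big(2\sum_{n\ge0}r^{n(n+1)/2}\big)^{-1}, & |\tau_0-p|<A/2\pi,\\[2pt]
(A/\pi\Theta)^{1/4}, & \tau_0=p-A/2\pi,\\[2pt]
\frac12(A/\pi\Theta)^{1/2}, & \tau_0=p+A/2\pi,\\[2pt]
\Theta^{-1/3}\int P_\omega^2\,dy, & \tau_0=p-\varepsilon\pm(A/2\pi+\omega\varepsilon^{4/3}).
\end{cases} \tag{8}
$$

Here $\simeq$ means that the ratio tends to one, $\omega$ is any fixed real number, and $P_\omega$ is the probability density

$$
P_\omega(y)\propto\int_{-\infty}^y\exp\big[-2\omega(y-y')-\tfrac{2\pi A}{3}(y^3-y'^3)\big]dy'.
$$

At the resonance $\tau_0=p-\varepsilon$, for $A\to0$ and $\Theta\to\infty$ at any relative rate,

$$
\frac{D(A)}{D(0)}\simeq\frac{I_0(2z)}{I_0(z)^2},\qquad z=\frac{A\Theta^2}{2\pi^2}, \tag{9}
$$

where $I_0$ is the modified Bessel function. The ratio grows as $\Theta\sqrt{A/2\pi}$ once $A\gg\Theta^{-2}$. No waveform can improve this order, because $\tau'\le A<1$ implies

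$$
D\le\frac{\mu^2}{\tau_{\min}^2}\Big(\frac1\Theta+\sqrt{\frac A{1-A}}\Big). \tag{10}
$$

Both derivations use a walker that runs backward along the time axis and jumps from $t$ to $R(t)$ at rate $\Theta$. Its successive jump points obey

$$
t'=R(t)-\varepsilon S, \tag{11}
$$

with independent unit exponential variables $S$. For $g=0$ and $\sigma=0$, variation of constants expresses $x(t)$ as the mean of the initial function at the point where the walker enters the initial interval. Such representations are known for pantograph equations [8].

We begin the proof of (i)–(iii) with a criterion for normal diffusion. Its contraction argument is that of the weak Harris theorem and of generalized couplings [9]. We repeat it because the size of the constants is essential.

Let $U_n$ be a Markov chain of functions, driven by fresh Wiener increments in each step. Suppose that it commutes with adding integers and, in law, with a change of sign. Let $X_n$ be the value of $U_n$ at a marked point. Use a norm with $\|1\|=1$ and $|X|\le\|U\|$, and put $[U]=\|U-X\|$. Write $|Y|_j=\langle|Y|^j\rangle^{1/j}$. Assume the following for some $K,\Gamma,H\ge1$.

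* **(H1)** $[U_1]\le[U_0]/4+\zeta$ and $|X_1-X_0|\le K[U_0]+\zeta$, where $|\zeta|_4\le K$ for every $U_0$.
* **(H2)** For two initial states with difference $\delta_0$, an adapted drift $\chi$ added to the noise of the second achieves $\|\delta_1\|\le\|\delta_0\|/(28\Gamma K)$. Its cost $\int\chi^2$ is at most $\Gamma^2\|\delta_0\|^2$, and at most $H$ if $\|\delta_0\|\le7K$.

Then $X_n/\sqrt n$ converges in law to a centered Gaussian of some variance $\mathcal D\ge0$. Moreover, if $|[U_0]|_4\le2K$,

$$
\big||X_n-X_0|_2-\sqrt{\mathcal Dn}\big|\le C\Lambda,\qquad\Lambda=K^2e^{H/2}, \tag{12}
$$

for all $n$, with an absolute constant $C$. By (H1), the condition on $U_0$ is preserved in time.

To see this, fix an integer $1\le m\le K$. For two states, define

$$
d=\min\Big(1,\,2\Gamma\min_{j\in\mathbb Z}\|U-\tilde U-jm\|\Big),\qquad\Sigma=[U]^4+[\tilde U]^4.
$$

By Girsanov's theorem, a drift of cost at most $E$ has relative entropy at most $E/2$. The shifted noise can therefore be made to coincide with a true Wiener process with probability at least $\max(1-\frac12\sqrt E,\frac12e^{-E/2})$, by the Pinsker and Bretagnolle–Huber inequalities [10]. With $\kappa=e^{-H/2}/4$, this coupling gives

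* $\langle d_1\rangle\le d_0/2$ if $d_0<1$;
* $\langle d_1\rangle\le1-\kappa$ if $\Sigma_0\le64K^4$, since the states are then within $7K$ modulo $m$;
* $\langle\Sigma_1\rangle\le\Sigma_0/2+16K^4$ always.

Set $\tilde d^{\,2}=d\,(1+\kappa\Sigma/96K^4)$. The Cauchy–Schwarz inequality bounds $\langle\tilde d_1\rangle^2/\tilde d_0^{\,2}$ by $3/4$ if $d_0<1$. If $d_0=1$, the bound is $(1-\kappa)(1+\kappa/2)$ for $\Sigma_0\le64K^4$ and $(1+\kappa/2)/(1+2\kappa/3)$ otherwise. All three are at most $1-\kappa/7$, so

$$
\langle d_n\rangle\le\langle\tilde d_n\rangle\le2(1-\kappa/14)^n. \tag{13}
$$

The next increments of $X$ and $\tilde X$ differ by at most $d_n$, except with probability at most $\langle d_n\rangle$. Their $L^4$ norms are at most $3K^2$. By Hölder's inequality and summation of Eq. (13), the two total displacements stay within $C\Lambda$ in $L^2$ forever.

Let $\nu_n$ be the law of $X_n$ for $U_0=0$, which is centered by symmetry. Coupling the chain after time $n$ to a fresh copy shows that $\nu_{n+n'}$ and $\nu_n*\nu_{n'}$ have quadratic Wasserstein distance at most $C\Lambda$. Errors of independent centered summands add in quadrature. The distance $e_k$ between $\nu_{kn}$ and $\nu_n^{*k}$ therefore obeys

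$$
e_k\le C\Lambda+\big(e_{\lfloor k/2\rfloor}^2+e_{\lceil k/2\rceil}^2\big)^{1/2},\qquad e_1=0.
$$

Dividing by $\sqrt k$ and summing over successive halvings gives $e_k\le C\Lambda\sqrt k$. Hence every limit point of $|X_N|_2/\sqrt N$ lies within $C\Lambda/\sqrt n$ of $|X_n|_2/\sqrt n$. This proves convergence and Eq. (12). The Gaussian limit follows from the classical one for $\nu_n^{*k}$ on letting $k\to\infty$ and then $n\to\infty$.

We now apply this criterion near the attracting orbit. Choose $q$-periodic numbers $\bar r_k>r_k$ with product $\theta^q<1$. Choose $q$-periodic weights $0<\alpha_k\le\frac12$ with $\alpha_{k-1}\bar r_k=\theta\alpha_k$. Put $l_k=c_0\Theta/\alpha_k$ and

$$
R_k(v)=\Theta\,[a_{k-1}-R(a_k-\varepsilon v)],\qquad 0\le v\le l_k,
$$

continued with slope $r_k$ beyond $l_k$. For small $c_0$, we have $\varepsilon l_k<\tau_{\min}$ and $0\le R_k(v)\le\bar r_kv$, so $R_k(l_k)\le l_{k-1}$. We call Eq. (4), with $R_k(v)$ in place of $r_kv$, the local chain. Equation (4) itself is the case $\varepsilon=0$. At step $k$ we use the norm $\sup_se^{-\alpha_ks}|u(s)|$ and the marked point $s=0$.

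For (H2), choose the drift to cancel the difference of the $f$ terms on $v\le M$. For $v>M$, this difference is at most $L\|\delta_{k-1}\|e^{\theta\alpha_kv}$. Integration gives

$$
\|\delta_k\|\le2Le^{-(1-\theta)\alpha_kM}\|\delta_{k-1}\|\le\tfrac14\|\delta_{k-1}\| \tag{14}
$$

for a large fixed $M$. The cost is at most $\sigma^{-2}ML^2e^M\|\delta_{k-1}\|^2$, so $\Gamma$ is independent of the number of steps. This is why the order of generalized laminar chaos does not matter: it affects only the size $M$ of the region that has to be controlled.

For (H1), write $u_k=\mathcal K_ku_{k-1}+\eta_k$, where $\mathcal K_ku(s)=\langle u(R_k(s+S))\rangle$. The term $|\eta_k|$ is bounded by $\mu$ plus the modulus of a stationary Ornstein–Uhlenbeck process, so $\|\eta_k\|$ has bounded moments.

Harris' theorem [11] applies to a Markov operator with $\mathcal KF\le F/2+C$ whose transition laws from each sublevel set of $F$ share a common component. It gives geometric convergence to constants in the $F$-weighted supremum norm, with constants determined by these bounds. Here

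$$
\mathcal K_ke^{\alpha_{k-1}s}\le2e^{\theta\alpha_ks}\le\tfrac12e^{\alpha_ks}+C,
$$

and the laws of $s+S$ with $s\le s_0$ all dominate $e^{-s_0}$ times the law of $s_0+S$. The theorem thus applies to $q$ steps. It yields $[u_n]\le Ce^{-cn}[u_0]+C\sum_{k\le n}\|\eta_k\|$, and the same bound without $e^{-cn}$ for $|u_n(0)-u_0(0)|$.

Blocks of $n$ steps, with $n$ any large multiple of $q$, therefore satisfy (H1) and (H2) with $K=Cn$ and $H=49\Gamma^2K^2$, uniformly in $\varepsilon$. Let $D_\Theta$ be the resulting diffusion constant per step, and $D_*$ its value at $\varepsilon=0$.

At fixed $n$ and for $u_0=0$, dominated convergence shows that $\langle u_n(0)^2\rangle$ is continuous at $\varepsilon=0$ and in the slopes, including vanishing slopes. Since Eq. (12) holds uniformly, $D_\Theta\to D_*$ and $D_*$ is continuous.

If $D_*$ vanished, Eq. (12) would bound $\langle u_n(0)^2\rangle$. Take any even $m$ and blocks so long that $K\ge m$. By Eq. (13), the chains started from $0$ and $m/2$ merge modulo $m$, although their laws differ by the shift $m/2$. Thus $\langle\cos(2\pi X_n/m)\rangle\to0$, and $\liminf\langle X_n^2\rangle\ge m^2/2\pi^2$. As $m$ is arbitrary, $D_*>0$. This proves (i).

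To prove (ii), observe that $x(a_k-\varepsilon s)$ solves the equation of the local chain exactly on $0\le s\le l_k$, with $B_k$ obtained from $W$. Only the boundary value at $l_k$ differs. Start the chain from the same profile, continued as a constant, and apply the drift of Eq. (14) to it. With norms restricted to $[0,l_k]$,

$$
\|\delta_k\|\le\tfrac14\|\delta_{k-1}\|+e^{-c_0\Theta}|\delta_k(l_k)|.
$$

Switch off the drift when $|\delta_k(l_k)|$ first exceeds $e^{c_0\Theta/2}$. Until then $\|\delta_k\|\le2e^{-c_0\Theta/2}$, and $N$ steps cost at most $CNe^{-c_0\Theta}$.

In both systems, each step averages old values and adds a bounded term and filtered noise. All values up to step $N$ therefore have $L^4$ norm at most $CN\Theta$. By Markov's and Pinsker's inequalities, $x(a_N)$ agrees with the unshifted chain to within $2e^{-c_0\Theta/2}$, except with probability $CN^2\Theta e^{-c_0\Theta/2}$. Their $L^2$ distance is thus at most $CN^{3/2}\Theta^{5/4}e^{-c_0\Theta/8}$. This is below one for $N\le e^{c_0\Theta/13}$, which proves Eq. (5).

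For (iii), we must exclude that the bursts near the repelling orbit accumulate an effect over still longer times. We apply the criterion to Eq. (1) itself. The state is the segment on $[a_{k-1},a_k]$, with the supremum norm and the marked point $a_k$. A block has $n\approx C\ln\Theta$ steps, with $n$ a multiple of $q$.

For (H2), cancel the difference of the $f$ terms at all times within $\sqrt\varepsilon$ of either periodic orbit. Iterating the variation-of-constants formula bounds $|\delta(t)|$ by $L^n\|\delta_0\|$ times the probability that the jump points of the walker avoid these times.

Except with probability $ne^{-c\sqrt\Theta}$, all errors $\varepsilon S$ in Eq. (11) are below $c\sqrt\varepsilon$. Take $c$ small and suppose that the walker avoids the controlled set. Every $q$ jumps, its distance from a nearby repelling point grows by a fixed factor, and its distance from a nearby attracting point shrinks by one. The region in between is crossed in a bounded number of jumps. Avoidance therefore lasts at most $C\ln\Theta$ jumps, and a sufficiently long block contracts differences by the factor $nL^ne^{-c\sqrt\Theta}$.

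The controlled times have total length at most $Cn\sqrt\varepsilon$. Within a block, $|\delta|\le L^n\|\delta_0\|$. Since $g$ is bounded, also $|\delta|\le\|\delta_0\|+2\mu n$. The cost is therefore at most

$$
C\sigma^{-2}n\sqrt\Theta\,\min\big(L^n\|\delta_0\|,\ \|\delta_0\|+2\mu n\big)^2. \tag{15}
$$

For (H1), start the walker at least $C\ln\Theta$ steps after $a_0$. With probability bounded below, its first jump point is at least $M\varepsilon$ from the repelling orbit. Apply Markov's inequality to the geometrically weighted sums of the $S$ that arise near the two hyperbolic orbits. For large fixed $M$, with conditional probability at least $1/2$, the walker leaves the repelling orbit, follows the points $a_k$, and lands within $M\varepsilon$ of $a_1$. Here we use $p=1$, which ensures that every attracting point on the time axis is one of the $a_k$. With probability at least $e^{-2M}$, the walker then passes through $a_1-M\varepsilon$ without jumping.

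All such walkers thus visit one common point with probability at least $c$. For $g=0$ and $\sigma=0$, the oscillation of a segment consequently contracts by $1-c$, and by $1/8$ after a bounded number of repetitions. The force and the noise contribute at most $Cn\sqrt{\ln\Theta}$ in $L^4$.

So (H1) holds with $K=C\ln^2\Theta$. Equation (15) gives (H2) with $\Gamma\le\Theta^C$ and $H\le C\sqrt\Theta\ln^5\Theta$. Therefore $\Lambda=e^{o(\Theta)}$. Displacements within a block are bounded in $L^2$, and $a_N/N\to\rho$, so $D$ exists and the limit law is Gaussian. Comparing Eqs. (12) and (5) at $N\approx e^{c\Theta}$ gives

$$
\big|\sqrt{\rho D}-\sqrt{D_\Theta}\big|\le e^{o(\Theta)-c\Theta/2},
$$

which proves (iii).

We turn to Eq. (7). Modulo 1, the transition density of Eq. (11) is bounded below, so there is a unique stationary density $P$. With $Q=R^{-1}$, it satisfies

$$
P-\varepsilon P'=Q'\,P\circ Q,\qquad\varepsilon P(t)+\int_t^{Q(t)}P=\rho_\varepsilon:=\varepsilon+\int_0^1\tau P. \tag{16}
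$$

The second equation is the integral of the first, with the constant fixed by averaging over a period. Hence $w=P/\rho_\varepsilon$. For any forcing $F$ in $\varepsilon\dot x=-x+x(R(t))+F$, differentiation shows that

$$
Z(t)=\varepsilon w(t)x(t)+\int_t^{Q(t)}w(s)x(R(s))\,ds\qquad\text{obeys}\qquad\dot Z=wF. \tag{17}
$$

This is the adjoint projection of linear delay theory [12], used for constant delay in [7].

By the second part of Eq. (7), $Z$ is an average of the current segment. For $F=0$, every value in the next segment gives weight at least $e^{-\Theta\tau_{\max}}$ to $x(t)$. The oscillation thus contracts by $1-e^{-\Theta\tau_{\max}}$ in each step. For the forcings considered here, $x-Z$ is therefore bounded in $L^2$ at fixed $\Theta$, and $x$ and $Z$ have the same diffusion constant.

For $F=\mu\xi\circ R$, put $\bar w=Q'\,w\circ Q$. Then

$$
D=\frac{\mu^2}2\int_0^1dt\int_{\mathbb R}dt'\,\bar w(t)\bar w(t')e^{-\Theta|t-t'|}.
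$$

Equation (16) gives $w(t)=\Theta\int_t^\infty e^{-\Theta(s-t)}\bar w(s)\,ds$. Squaring and integrating shows that the double integral equals $2\varepsilon\int_0^1w^2$, which proves Eq. (7).

It remains to evaluate $\int P^2$. From now on, averages refer to $P$, and $\|\cdot\|$ is the $L^2$ norm over one period.

Inside a tongue, take a smooth periodic $\varphi_0$ whose only critical points are nondegenerate minima on the attracting orbit and nondegenerate maxima on the repelling one. Let $\Delta(t)$ be the distance to these orbits. Then $\varphi=\sum_{j<q}\varphi_0\circ R^j$ satisfies $\varphi\circ R-\varphi\le-c\Delta^2$ and $|\varphi'|\le C\Delta$. Stationarity gives $c\langle\Delta^2\rangle\le C\varepsilon\langle\Delta\rangle+C\varepsilon^2$, so $\langle\Delta^2\rangle\le C\varepsilon^2$.

On the scale $\varepsilon$, every limit law is therefore stationary for $Y\mapsto R'Y+S$ along the periodic orbits. The expanding recursion has no stationary law. The contracting one has a unique one, with mass $1/q$ and density $\phi_k$ at the $k$th point. The double integral above is continuous under this weak convergence, and so

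$$
\varepsilon\int_0^1w^2\to p^{-2}\sum_{k=1}^q\int\phi_k^2. \tag{18}
$$

For $q=1$, $\phi$ is the density of $\sum_{j\ge0}r^jS_j$. Parseval's identity and Ramanujan's integral [13], valid for $0<r<1$, give

$$
\int\phi^2=\frac1\pi\int_0^\infty\frac{dk}{\prod_{j\ge0}(1+r^{2j}k^2)}=\frac1{2\sum_{n\ge0}r^{n(n+1)/2}}.
$$

This is the first line of Eq. (8).

Equation (18) also shows that the restriction $p=1$ in (iii) cannot be dropped. For $g=0$ and $\sigma>0$, the Itô isometry in Eq. (4) gives $D_*=\sigma^2q^{-1}\sum_k\int\phi_k^2$. Equation (17), however, gives

$$
D=\sigma^2\varepsilon\int_0^1w^2\to\frac{D_*}{p\rho}.
$$

The $p$ interleaved sequences of plateaus eventually move together, which in this example lowers the rate by the factor $p$. By Eq. (5), this becomes visible only after exponentially long times, consistent with the finite-time observations of [3].

For the remaining regimes, square the first equation in (16) and integrate over a period:

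$$
\varepsilon^2\|P'\|^2=\int_0^1\frac{\tau'}{1-\tau'}P^2\,dt. \tag{19}
$$

Since $\min P\le1$, we have $\|P\|^4\le\max P^2\le1+\|P\|\|P'\|$. Together with Eq. (19), this gives $\|P\|^2\le1+\Theta\sqrt{A/(1-A)}$ and proves Eq. (10).

Near an integer tongue, Eq. (11) reads $t'=t-V(t)-\varepsilon(S-1)$ modulo 1, with $V=\tau-p+\varepsilon$. Suppose that $\ell\gg\varepsilon$ and that $\ell V(t_0+\ell y)/\varepsilon^2\to\hat V(y)$ locally uniformly. Taylor expansion of test functions shows that every local weak limit $\hat P$ of $\ell P(t_0+\ell y)$ obeys

$$
\tfrac12\hat P'+\hat V\hat P=\text{const}. \tag{20}
$$

If the rescaled densities are tight and $\|P'\|^2\le C\ell^{-3}$, they are bounded and equicontinuous, and $\ell\int P^2\to\int\hat P^2$. For $\hat V=-y$, Eq. (20) has no nonzero integrable solution. For $\hat V=y$, the normalized solution is Gaussian, with $\int\hat P^2=(2\pi)^{-1/2}$.

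For Eq. (9), it suffices to consider sequences along which $z$ has a limit.

* If the limit is finite, take $\ell=1$. Then $\hat V=\pi z\sin2\pi y$, and the periodic solution is $\hat P=e^{z\cos2\pi y}/I_0(z)$.
* If $z\to\infty$, take $\ell=\varepsilon/\sqrt A$. Stationarity of $\cos2\pi t$ gives $\langle\sin^22\pi t\rangle\le C\ell^2$, hence tightness at $t=0$ and $t=1/2$. The latter point has $\hat V=-y$ and carries no mass. Thus $\int P^2\simeq\sqrt{\pi z}\simeq I_0(2z)/I_0(z)^2$.

In both cases, Eq. (19) and the bound on $\|P\|$ supply the required derivative bound. This proves Eq. (9).

At the tongue boundaries, shift time so that $\tau=p+\gamma\pm b(t)$ on $|t|\le\frac12$. Here $b=\frac A{2\pi}(1-\cos2\pi t)=\beta t^2+O(t^4)$, with $\beta=\pi A$. We need the cases $\gamma=0$ and $\gamma=-\varepsilon\pm\omega\varepsilon^{4/3}$. Put $\ell_0=\max(|\gamma+\varepsilon|^{1/2},\varepsilon^{2/3})$ and $J=\langle V\rangle=\rho_\varepsilon-p$.

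For $\ell_0\le h\le1$, let $\varphi_h'=1/(h^2+b)$. Stationarity gives

$$
\langle\varphi_h(t)-\varphi_h(t')\rangle=J\int_0^1\varphi_h',
$$

and the last integral is of order $1/h$. Because $|b'|\le A<1$, the displacement $b$ contributes to the left side a term of fixed sign, comparable to $\langle b/(h^2+b)\rangle$. The rest is $O(\ell_0/h)$, since $\varphi_h'\le h^{-2}$ and $|\varphi_h''|\le Ch^{-3}$. Taking first $h=\ell_0$ and then general $h$ yields

$$
|J|\le C\ell_0,\qquad\operatorname{Prob}(|t|>h)\le C\ell_0/h. \tag{21}
$$

On an interval of length $h$ and mass $m$, one has $\max P^{3/2}\le(m/h)^{3/2}+\frac32m^{1/2}\|P'\|$. We insert this bound and $|\tau'|\le C|t|$ into Eq. (19) and sum over dyadic intervals using Eq. (21). The result is $\varepsilon^2\|P'\|^2\le C(1+\ell_0\|P'\|^{2/3})$, that is,

$$
\|P'\|^2\le C\big(\varepsilon/\sqrt{\ell_0}\big)^{-3}. \tag{22}
$$

In the crossover region, $\ell_0$ is of order $\varepsilon^{2/3}$, the familiar scale of a noisy saddle-node [14]. Equations (21) and (22) justify Eq. (20) with $\ell=\varepsilon^{2/3}$ and $\hat V=\pm(\omega+\beta y^2)$. Its only normalized solution is $P_\omega(\pm y)$, which gives the last line of Eq. (8).

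At the left boundary, $V=\varepsilon-b$. In the variable $y=t\sqrt{\beta/\varepsilon}$, which is tight by Eq. (21), one step is

$$
-\eta(1-y^2)-\eta(S-1)+O(\eta^3),\qquad\eta=\sqrt{\beta\varepsilon}.
$$

Take a smooth, compactly supported $\varphi$ with $\varphi'(y)(1-y^2)\ge0$, whose only critical points in $[-M,M]$ are nondegenerate ones at $\pm1$. Stationarity gives $\langle\varphi'(y)(1-y^2)\rangle\le C_M\eta$. The mass therefore concentrates within $O(\sqrt\eta)$ of $y=\pm1$.

This corresponds to $\ell=\varepsilon/\sqrt{2\eta}$, for which Eq. (22) is the required bound. The point $y=1$ is repelling and carries no mass, while $y=-1$ carries the Gaussian. Hence $\varepsilon\int P^2\simeq\sqrt{\eta/\pi}$, the second line of Eq. (8).

At the right boundary, Eq. (16) becomes

$$
\varepsilon P(t)+\int_t^{t+\tilde b(t)}P=J,\qquad\tilde b=b\circ Q\ge0,
$$

so $P\le J/\varepsilon\le C\varepsilon^{-1/2}$. On $|t|\le M\sqrt\varepsilon$, we have $\tilde b\le C_M\varepsilon$. There $P$ differs from $J/(\varepsilon+\tilde b)$ by at most $C_M\varepsilon\|P'\|=O(\varepsilon^{-1/8})$ in $L^2$. This is negligible on the relevant scale $\varepsilon^{-1/4}$.

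By Eq. (21), the outside region contributes at most $C/M$ to $\int P$ and $C\varepsilon^{-1/2}/M$ to $\int P^2$. Thus $P$ approaches a normalized Lorentzian of width $\sqrt{\varepsilon/\beta}$, and $\varepsilon\int P^2\simeq\sqrt{\beta\varepsilon}/2\pi$. This is the third line of Eq. (8).

In summary, we proved that the diffusion rate of the nonlinear delay system with arbitrarily weak noise saturates at a positive value throughout the interior of the Arnold tongues. The value is set by a single recursion, Eq. (4), which covers laminar chaos and all its generalizations. The constants depend on $\sigma$. We have not controlled the limit $\sigma\to0$, nor the nonlinear dynamics beyond exponentially long times for $p\ge2$.

Equations (7)–(10) are proved for the random-force model. For the noise-free chaotic equation they are predictions, and antipersistence [6] can be expected to change their prefactors. The collapse of $D$ onto a function of $r$, the different exponents at the two tongue boundaries, and the onset at $A\sim\Theta^{-2}$ could all be tested in electronic or optoelectronic feedback loops.

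---

[1] T. Geisel and J. Nierwetberg, Phys. Rev. Lett. **48**, 7 (1982); M. Schell, S. Fraser, and R. Kapral, Phys. Rev. A **26**, 504 (1982); H. Fujisaka and S. Grossmann, Z. Phys. B **48**, 261 (1982).

[2] J. C. Sprott, Phys. Lett. A **366**, 397 (2007); J. Lei and M. C. Mackey, Phys. Rev. E **84**, 041105 (2011).

[3] T. Albers, D. Müller-Bender, L. Hille, and G. Radons, Phys. Rev. Lett. **128**, 074101 (2022), arXiv:2202.11665.

[4] D. Müller, A. Otto, and G. Radons, Phys. Rev. Lett. **120**, 084102 (2018).

[5] D. Müller-Bender, A. Otto, and G. Radons, Phil. Trans. R. Soc. A **377**, 20180119 (2019).

[6] T. Albers, D. Müller-Bender, and G. Radons, *Anti-persistent random walks in time-delayed systems*, arXiv:2202.07651.

[7] T. Albers *et al.*, Phys. Rev. E **112**, L042201 (2025); T. Albers, D. Müller-Bender, L. Hille, and M. Weigel, arXiv:2609.38505.

[8] L. Bogachev, G. Derfel, S. Molchanov, and J. Ockendon, arXiv:math/0703897.

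[9] M. Hairer, J. C. Mattingly, and M. Scheutzow, Probab. Theory Relat. Fields **149**, 223 (2011); O. Butkovsky, A. Kulik, and M. Scheutzow, Ann. Appl. Probab. **30**, 1 (2020).

[10] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Sec. 2.4.

[11] M. Hairer and J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, Progr. Probab. **63**, 109 (2011).

[12] J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations* (Springer, 1993).

[13] S. Ramanujan, *Some definite integrals*, Messenger Math. **44**, 10 (1915).

[14] J. E. Hirsch, B. A. Huberman, and D. J. Scalapino, Phys. Rev. A **25**, 519 (1982); P. Reimann *et al.*, Phys. Rev. Lett. **87**, 010602 (2001).
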